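\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\attr}{\mathsf{Attr}}
\newcommand{\Sample}{\mathsf{Sample}}
\newcommand{\Root}{\mathsf{Root}}
\newcommand{\Solve}{\mathsf{Solve}}

\title{Solving Streett and Emerson-Lei Games\\ by Sampling Zielonka Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hausmann, Jurdzi\'nski and Piterman solve Emerson-Lei games in time linear in the number $z$ of leaves of the Zielonka tree, multiplied by the quasi-polynomial size of a universal tree. The recent polynomial-time algorithms for parity games avoid that factor, but raise $z$ to a large power. We show that neither cost is necessary if one of the two players needs only polynomial memory.

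We solve Emerson-Lei games with $n$ vertices and $c$ colors, with zero error, in expected time $z\cdot(nc\mu)^{O(1)}$, where $\mu$ is the smaller of the two players' memory requirements. The strategies we compute use optimal memory. Every Streett or Rabin condition has $\mu=1$. For each of these conditions the time is therefore linear in the memory requirement of the Streett player and polynomial in everything else. For example, a conjunction of two parity conditions with $k$ odd priorities each is solved in expected time $4^k(nk)^{O(1)}$. Lowering the exponent of $z$ would give an exponential speed-up for circuit satisfiability.

The main tool is a sampling lemma. It replaces a part of the Zielonka tree by a random part of roughly the square root of its size, and approximately preserves the outcome in all subarenas at once.
\end{abstract}

\section{Introduction}

Games of infinite duration on finite graphs are the standard model for reactive synthesis. The objective of the system player is typically a Boolean combination of requirements that certain colors be seen infinitely often, that is, an \emph{Emerson-Lei} (EL) condition. Streett conditions, which express strong fairness, and their complements, the Rabin conditions, are important special cases. They include parity conditions and, respectively, conjunctions and disjunctions of parity conditions~\cite{CHP}.

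The structure of an EL condition $\alpha$ over $c$ colors is recorded by its \emph{Zielonka tree}~\cite{Zie}. The number $z_\alpha$ of its leaves lies between $1$ and $c!$. The tree also determines the amounts of memory $m^+_\alpha$ and $m^-_\alpha$ that the two players need~\cite{DJW}.

There are two incomparable ways to solve a game with $n$ vertices from its Zielonka tree. Hausmann, Jurdzi\'nski and Piterman~\cite{HJP} lift ranks taken from a universal tree. Their running time is linear in $z_\alpha$, but it contains the size $n^{O(\log c)}$ of that tree, and universal trees cannot have polynomial size~\cite{CDFJLP}. Alternatively, one can build a parity game with $nz_\alpha$ vertices and apply the polynomial-time algorithms that have appeared since~\cite{OAI,Fea,Com}. The best explicit bound we know of then contains the factor $z_\alpha^{40}$. This suggests the question whether time $z_\alpha\cdot(nc)^{O(1)}$ is possible. Our contributions are the following.

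\begin{itemize}
\item[--] \emph{Emerson-Lei games.} Let $\mu_\alpha=\min\{m^+_\alpha,m^-_\alpha\}$. We give a zero-error randomized algorithm that computes winning regions and memory-optimal strategies in expected time
\[
z_\alpha\cdot(n\,c\,\mu_\alpha)^{O(1)}.
\]
Thus the universal tree in the bound of~\cite{HJP} can be replaced by a polynomial whenever $\mu_\alpha$ is polynomial, however much memory the other player needs.
\item[--] \emph{Streett games.} Every Streett or Rabin condition has $\mu_\alpha=1$, so for these conditions the answer to the question is positive, with no assumption on the shape of the tree. For a conjunction of parity conditions with $k_1,\dots,k_q$ odd priorities and $k=\sum_ik_i$, the expected time is $\frac{k!}{k_1!\cdots k_q!}(nk)^{O(1)}$.
\item[--] \emph{The exponent of $z_\alpha$.} Already for two parity conditions, time $z_\alpha^{1-\varepsilon}(nc)^{O(1)}$ would decide satisfiability of circuits with $N$ inputs in time $2^{(1-\varepsilon)N}$ times a polynomial.
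\end{itemize}

We do not settle the question for conditions in which both players need superpolynomial memory. In particular, we do not improve the bound of~\cite{HJP} for the worst EL condition over $c$ colors. Our algorithm is randomized, and its polynomial factor has very high degree, so the improvement is asymptotic. It uses a polynomial-time parity solver as a black box, and only on games of size $(nc\mu_\alpha)^{O(1)}$.

The idea is easiest to describe for Streett games. If the Rabin player wins, she needs only $n$ leaves of the Zielonka tree. We look for them by keeping weights on the leaves, solving the game for a sample, and doubling the weight of a light set of leaves that must contain one she needs. The difficulty is that a leaf may be useless on its own and decisive together with its neighbors. The sample must therefore contain clusters of leaves at every scale, and still be small.

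\emph{Related work:}
Rankings for Rabin and Streett games go back to~\cite{KK,PP}. After the quasi-polynomial algorithms for parity games~\cite{CJKLS,JL}, they were combined with universal trees in~\cite{MST} for Rabin games and in~\cite{HJP} for Streett and EL games. Liang, Khoussainov and Xiao~\cite{LKX} give algorithms that are instead exponential in the size of the arena. Lower bounds under the Exponential Time Hypothesis appear in~\cite{CJKLS,CPPST}, and our reduction from circuits adapts the gadget of~\cite{CPPST}.

Our outer loop is Clarkson's reweighting method for linear programming~\cite{Cla}. The bound of $n$ leaves is a form of the small Rabin measures of~\cite{KK,MST}. Our sampler assigns heavy-tailed budgets, in the spirit of priority sampling~\cite{DLT}. Like a universal tree, it exploits the fact that only few of a family of disjoint subgames can be large. To pass from Rabin conditions to EL conditions we use the automata built from Zielonka trees in~\cite{CCFL}.

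\emph{Structure:}
Section~\ref{sec:prelim} fixes notation and states the main theorem. Section~\ref{sec:forest} introduces games from which leaves can be deleted. Section~\ref{sec:sample} proves the sampling lemma, and Section~\ref{sec:solve} uses it to solve these games. Section~\ref{sec:el} derives the results on EL and Streett games.

\section{Preliminaries}\label{sec:prelim}

\subsection{Arenas and Winning Conditions}

An \emph{arena} is a finite directed graph $(V,E)$ without dead ends, whose vertices are divided between players $0$ and $1$. The owner of the current vertex chooses its successor, which produces an infinite \emph{play}. A \emph{subarena} is a set $B\subseteq V$, possibly empty, in which every vertex has a successor.

A set $X\subseteq B$ is \emph{$i$-closed in $B$} if every vertex of player $i$ in $X$ has a successor in $X$, and no vertex of player $1-i$ in $X$ has a successor in $B\setminus X$. This relation is transitive. The \emph{attractor} $\attr_i^B(X)$ is the set of vertices from which player $i$ can force a visit to $X\cap B$ in the subarena $B$. Its complement in $B$ is $(1-i)$-closed in $B$.

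An \emph{EL condition} $\alpha$ consists of a set $C$ of $c$ colors, a coloring $\gamma:V\to2^C$, and a Boolean formula that assigns a winner to each subset of $C$. A play is won by the winner of the set of colors it sees infinitely often.\footnote{The syntax of~\cite{HJP} also allows Boolean combinations of colors under ``infinitely often''. We count each such combination as a color, so that the Zielonka tree is defined.} A \emph{Streett condition} is given by pairs $(R_j,G_j)$ of sets of colors, $1\le j\le k$. Player $0$ wins $D\subseteq C$ if $D$ meets $G_j$ whenever it meets $R_j$. Exchanging the players gives a \emph{Rabin condition}. In a \emph{parity condition}, player $0$ wins if the least priority seen infinitely often is even.

A strategy uses \emph{memory} $M$ if it has $M$ states, and the move and the next state depend only on the current vertex and state. To \emph{solve} a game is to compute both winning regions and a winning strategy for player $0$.

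\subsection{Zielonka Trees and Known Bounds}

The \emph{Zielonka tree} $Z(\alpha)$ has a root with label $C$. The children of a node $t$ with label $\tau(t)$ are labeled by the maximal subsets of $\tau(t)$ that have the other winner. We call $t$ an \emph{$i$-node} if player $i$ wins $\tau(t)$. By construction:
\begin{itemize}
\item[(Z)] A subset of $\tau(t)$ that is contained in the label of no child of $t$ has the same winner as $\tau(t)$.
\end{itemize}
The tree has depth $d_\alpha\le c$ and $z_\alpha\le c!$ leaves. At a leaf put $m^+(t)=1$. At any other node let $m^+(t)$ be the sum of the values at the children if $t$ is a $0$-node, and their maximum if $t$ is a $1$-node. Define $m^-(t)$ dually. Let $m^+_\alpha,m^-_\alpha\le z_\alpha$ be the values at the root, and let $\mu_\alpha$ be the smaller of the two.

\begin{theorem}[Known results]\label{thm:known}\leavevmode
\begin{enumerate}
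\item Players $0$ and $1$ win from their winning regions with memory $m^+_\alpha$ and $m^-_\alpha$, respectively. Each bound is attained in some arena~\cite{DJW}.
\item Let $u(n,h)$ be the least size of a universal tree of depth $h$ for $n$ leaves. EL games with $n$ vertices and $m$ edges can be solved in time $O(mc\log(cn)\,z_\alpha\,u(n,\lceil d_\alpha/2\rceil))$~\cite{HJP}. We have $u(n,h)\ge\binom{\lfloor\log_2n\rfloor+h-1}{h-1}$~\cite{CDFJLP}.
\item The winning regions of a parity game can be computed in deterministic polynomial time. With $n$ vertices, $m$ edges and $d$ priorities, $O(m+n^{40}(d+1))$ operations on numbers of polynomial length suffice~\cite[Theorem~1 and Corollary~3]{Com}.
\end{enumerate}
\end{theorem}

Item 3 comes from recent preprints. It rests on the search algorithm of OpenAI~\cite{OAI} (see also~\cite{Fea}), and the exponent $40$ uses work of Hajiaghayi and Mittal. We need only that the time is polynomial. Our main result is the following.

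\begin{theorem}\label{thm:main}
Given an EL game with $n$ vertices and $c$ colors, together with $Z(\alpha)$, a randomized algorithm computes the winning regions and winning strategies with memory $m^+_\alpha$ and $m^-_\alpha$. It never errs, and its expected running time is $z_\alpha\cdot(nc\mu_\alpha)^{O(1)}$.
\end{theorem}

For Streett conditions, the tree can itself be built within this time (Corollary~\ref{cor:streett}).

\section{Games on Rabin Forests}\label{sec:forest}

We first define games that behave like Streett games equipped with their Zielonka trees, and that remain meaningful when leaves are deleted.

\begin{definition}
A \emph{Rabin forest} over $V$ is a finite rooted forest $F$ in which every node $t$ carries sets $V_t,R_t\subseteq V$, with $V_s\subseteq V_t$ whenever $s$ is a child of $t$.

The \emph{forest game} $(B,F)$ is played on a subarena $B$. On each visit to a vertex $v$, before the move, player $1$ \emph{announces} either a symbol $\bot$ or a node $t$ with $v\in V_t$. She wins if there is a node $t$ such that all but finitely many announcements lie in the subtree rooted at $t$, and $R_t$ is visited infinitely often.
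\end{definition}

Let $W(B,F)$ be the winning region of player $1$. We call $B$ \emph{safe} for $F$ if $W(B,F)=\emptyset$. We write $|F|$ for the number of \emph{leaves} of $F$. The \emph{height} of $F$ is the largest number of nodes on a branch. Every node counts as its own ancestor. We write $T_t$ for the subtree rooted at $t$, and $F_t$ for the forest obtained from $T_t$ by deleting $t$. A \emph{subforest} is a set of nodes closed under ancestors. For a set $S$ of leaves, $F[S]$ is the subforest formed by their ancestors.

\begin{example}\label{ex:star}
Let player $0$ own $v_0,\dots,v_r$. For $1\le i\le r$, add edges in both directions between $v_0$ and $v_i$, and a loop at $v_i$. Take a root $t$ with $V_t=V$ and $R_t=\{v_0\}$, and give it leaves $s_1,\dots,s_r$ with $V_{s_i}=R_{s_i}=\{v_i\}$. Player $1$ wins everywhere by announcing $t$ at $v_0$ and $s_i$ at $v_i$. If one leaf $s_i$ is deleted, player $0$ wins everywhere by moving to $v_i$ and staying there.
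\end{example}

\begin{lemma}\label{lem:parity}
Forest games are determined, and $W(B,F)$ can be computed in time polynomial in $|V|$ and the number of nodes of $F$.
\end{lemma}

\begin{proof}
Record the last two announcements in the position. Let $P$ be the set of their common ancestors, which is empty if one of them is $\bot$. Roots have depth $1$. If the current vertex lies in $R_t$ for some $t\in P$, emit priority $2e-1$, where $e$ is the least depth of such a node. Otherwise emit $2|P|$.

Let $h$ be the limit inferior of $|P|$ along a play. Exactly $h$ nodes have almost all announcements in their subtree, and their depths are $1,\dots,h$. If $R_t$ is visited infinitely often for one of them, the least recurring priority is odd. Otherwise it is $2h$. So we have an equivalent parity game, and Theorem~\ref{thm:known}(3) applies.
\end{proof}

The winning condition ignores finite prefixes, and past announcements do not restrict future moves. Hence the usual facts about winning regions hold.
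\begin{itemize}
\item[(F1)] If $F'$ is a subforest of $F$, then $W(B,F')\subseteq W(B,F)$.
\item[(F2)] If $X$ is $1$-closed in $B$, then $W(X,F)\subseteq W(B,F)$. If $X$ is $0$-closed in $B$, then $W(B,F)\cap X\subseteq W(X,F)$.
\item[(F3)] The set $B\setminus W(B,F)$ is $0$-closed in $B$ and safe for $F$.
\item[(F4)] If $D\subseteq W(B,F)$ and $A=\attr_1^B(D)$, then $W(B,F)=A\cup W(B\setminus A,F)$.
\end{itemize}

\subsubsection*{Regions and decompositions}

Let $t$ be a node. A \emph{$t$-region} of $B$ is a nonempty set $Y\subseteq V_t$ that is $1$-closed in $B$. Its \emph{core} is $Y^\circ=Y\setminus\attr_1^Y(R_t)$.

A \emph{$t$-decomposition} of $B$ is built as follows. Put $Y_1=B\setminus\attr_0^B(B\setminus V_t)$. While $Y_j$ is nonempty, it is a $t$-region. Choose a nonempty set $B_j$ that is $0$-closed in $Y_j^\circ$, and put $Y_{j+1}=Y_j\setminus\attr_0^{Y_j}(B_j)$. The construction must end with the empty set. The sets $B_j$ are pairwise disjoint and are called \emph{blocks}. Both notions depend only on $V_t$ and $R_t$, and not on the rest of the forest.

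\begin{lemma}\label{lem:structure}\leavevmode
\begin{enumerate}
\item[(a)] A subarena is safe for a disjoint union of forests if and only if it is safe for each of them.
\item[(b)] If all blocks of a $t$-decomposition of $B$ are safe for $F_t$, then $B$ is safe for $T_t$.
\item[(c)] If $Y$ is a $t$-region of $B$ and $W(Y^\circ,F_t)=Y^\circ$, then $Y\subseteq W(B,T_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) One direction is (F1). For the other, whenever the announcements enter one of the forests, player $0$ restarts his winning strategy for that forest. If the announcements settle in one forest, that strategy wins. Otherwise no subtree contains almost all of them.

(b) Outside $Y_1$, player $0$ attracts to $B\setminus V_t$. In $Y_j\setminus Y_{j+1}$ he attracts to $B_j$. In $B_j$ he follows his winning strategy for $F_t$, restarting it on each entry and reading the announcement $t$ as $\bot$. If $B\setminus V_t$ is visited infinitely often, then $\bot$ is announced infinitely often and he wins. Otherwise the play eventually stays in $Y_1$. From then on the index $j$ cannot increase, because $B_j$ is $0$-closed in $Y_j$. So the play ends in one block, where it avoids $R_t$ and is won by player $0$ with respect to $F_t$.

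(c) Player $1$ stays in $Y$. Outside the core she announces $t$ and attracts to $R_t$. In the core she follows her winning strategy, restarting it on each entry and announcing $t$ instead of $\bot$. All announcements lie in $T_t$. Either $R_t$ is visited infinitely often or the play ends in the core, and she wins in both cases.
\end{proof}

The \emph{greedy} construction of a $t$-decomposition chooses $B_j=Y_j^\circ\setminus W(Y_j^\circ,F_t)$. By (F3), these blocks are safe for $F_t$. The construction gets stuck exactly when it reaches a region as in (c). By (b) and (c), it therefore succeeds if and only if $B$ is safe for $T_t$.

\begin{lemma}\label{lem:witness}
If $B$ is not safe for $F$, then it is not safe for $F[S]$ for some set $S$ of at most $|B|$ leaves. If $W(B,F)=B$, then $S$ can be chosen with $W(B,F[S])=B$.
\end{lemma}

\begin{proof}
We use induction on the height and then on $|B|$. By Lemma~\ref{lem:structure}(a), $B$ is not safe for $T_t$ for some root $t$. So there is a $t$-region $Y$ with $W(Y^\circ,F_t)=Y^\circ$. If the core is nonempty, let $S_1$ be the set given by induction for $(Y^\circ,F_t)$. Otherwise let $S_1$ consist of any one leaf of $T_t$. Then $|S_1|\le|Y|$, and $Y\subseteq W(B,F[S_1])$ by Lemma~\ref{lem:structure}(c). This proves the first claim.

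If $W(B,F)=B$, then by (F2) player $1$ wins everywhere in $B\setminus\attr_1^B(Y)$. If this subarena is nonempty, induction provides at most $|B|-|Y|$ further leaves for it. Now apply (F4).
\end{proof}

\section{Sampling Rabin Forests}\label{sec:sample}

Fix an arena with $n$ vertices and a Rabin forest $F$ with positive rational weights $w$ on its leaves. We write $w(F)$ for the total weight, and $w(t)$ for the weight of the leaves of $T_t$.

A \emph{blocker} for $(B,F)$ is a set of leaves whose complement $S$ makes $B$ safe for $F[S]$. Let $\beta(B,F)\le w(F)$ be the least weight of a blocker. This section proves the following.

\begin{lemma}[Sampling lemma]\label{lem:sampling}
Let $0<\delta<1$, let $g$ be a positive integer, and put
\[
\Lambda=n\,\bigl\lceil(100(n+g)+2)\,n^{101}/\delta\bigr\rceil.
\]
In expected time polynomial in $\Lambda$ and the size of the input, one can draw a subforest $H$ of $F$ such that:
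\begin{enumerate}
\item $\mathbb E|H|\le6\Lambda^9\sqrt{|F|}$;
\item with probability at least $1-2^{-g}$, every subarena $B$ that is safe for $H$ satisfies $\beta(B,F)\le\delta\,w(F)$.
\end{enumerate}
\end{lemma}

Drawing leaves independently does not achieve this. Take $q$ copies of the tree of Example~\ref{ex:star}, with unit weights. Every blocker contains a leaf of each copy, and so has at least a $1/r$ fraction of the weight. Yet if each leaf is kept with probability $1/2$, the arena is safe for the result with probability at least $1-q2^{-r}$.

\subsubsection*{Dense subarenas}

The \emph{density} of a nonempty subarena $B$ is
\[
\theta(B,F)=\min\bigl\{\beta(X,F)/|X| : X\neq\emptyset\text{ is $0$-closed in }B\bigr\}.
\]
It does not decrease when $B$ is replaced by a nonempty $0$-closed subset. The \emph{value} of a $t$-region $Y$ is $\theta(Y^\circ,F_t)$ if $Y^\circ\ne\emptyset$, and $w(t)$ otherwise. It is always at most $w(t)$.

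\begin{lemma}\label{lem:region}
If $\beta(B,T_t)>0$, then $B$ has a $t$-region of value at least $\beta(B,T_t)/|B|$.
\end{lemma}

\begin{proof}
Put $\sigma=\beta(B,T_t)/|B|\le w(t)$, and suppose that all $t$-regions have value less than $\sigma$. Then each core contains a nonempty $0$-closed set $X$ with $\beta(X,F_t)<\sigma|X|$. Build a $t$-decomposition from such sets, and take the union of lightest blockers of its blocks. The blocks are disjoint, so the union has weight less than $\sigma|B|$. By Lemma~\ref{lem:structure}(b) and (F1), it is a blocker for $(B,T_t)$. This contradicts the choice of $\sigma$.
\end{proof}

\subsubsection*{The sampler}

The sampler has a \emph{scale} $\omega\ge w(F)$ and an integer \emph{budget} $\lambda\ge0$. The random subforest $\Sample(F,\omega,\lambda)$ is the union, over the roots $t$ of $F$, of independent sets $\Root(t,\omega,\lambda)$ defined as follows.
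\begin{itemize}
\item[--] If $w(t)>\omega/2$, then $t$ is \emph{heavy}. Return $\{t\}\cup\Sample(F_t,\omega,\lambda)$.
\item[--] Otherwise $t$ is \emph{light}. Take a Poisson process of rate $\pi_t=\frac54w(t)/\omega$ on $(0,\lambda]$. Each point $r$ issues a \emph{ticket} of \emph{level} $\kappa=\min\{\lambda,\lfloor\lambda/r\rfloor\}$. Return the union, over all tickets, of independent sets $\{t\}\cup\Sample(F_t,w(t),\kappa)$.
\end{itemize}
For an integer $1\le\kappa\le\lambda$, the number of tickets at $t$ with level at least $\kappa$ is Poisson with mean $\pi_t\lambda/\kappa$. An implementation only needs the number of tickets of each level. These are independent Poisson variables with rational means, which can be drawn exactly from fair coins, by inversion, in expected polynomial time.

\begin{lemma}\label{lem:size}
Let $w_{\min}$ be the least weight of a leaf, and let $\lambda\ge1$. The expected number of tickets issued by $\Sample(F,w(F),\lambda)$ and the expected number of leaves of its result are both at most $4\lambda^9\sqrt{w(F)/w_{\min}}$.
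\end{lemma}

\begin{proof}
Regard the initial call as a ticket of level $\lambda$ in generation $0$. A call has at most one heavy root. So each ticket contributes one downward path of nodes, and issues the tickets of the next generation at the light nodes that hang from this path. In particular, the result has at most as many leaves as there are tickets.

These light nodes have disjoint subtrees, so their rates sum to at most $5/4$. For a ticket of level $\kappa$, the expected sum of the ninth powers of the levels of the tickets it issues is therefore at most
\[
\frac54\sum_{j=1}^{\kappa}\bigl(j^9-(j-1)^9\bigr)\frac{\kappa}{j}
\le\frac54\,\kappa\int_0^\kappa9y^7\,dy=\frac{45}{32}\,\kappa^9<\sqrt2\,\kappa^9.
\]
Levels are at least $1$, so generation $i$ has at most $2^{i/2}\lambda^9$ tickets in expectation. The scale at least halves with each generation, so $i\le\log_2(w(F)/w_{\min})$. Summing over $i$ gives the bound.
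\end{proof}

One random set \emph{dominates} another if the two can be coupled so that the first always contains the second. Budgets can be divided, in the following sense.

\begin{lemma}\label{lem:split}
$\Root(t,\omega,\lambda_1+\lambda_2)$ dominates the union of independent copies of $\Root(t,\omega,\lambda_1)$ and $\Root(t,\omega,\lambda_2)$. The same holds for $\Sample$. In particular, a larger budget dominates a smaller one.
\end{lemma}

\begin{proof}
We use induction on the height. The claim for $\Sample$ follows from the claim for the roots, and for a heavy root it is the induction hypothesis.

Let $t$ be light. Put $a_\lambda(\kappa)=\lambda/\kappa$ for $1\le\kappa\le\lambda$, and $a_\lambda(\kappa)=0$ for $\kappa>\lambda$. The tickets of the two copies together can be generated from a single Poisson process of rate $\pi_t$, by giving a point $r$ the largest level $\kappa$ with $r\le a_{\lambda_1}(\kappa)+a_{\lambda_2}(\kappa)$. Since $a_{\lambda_1}+a_{\lambda_2}\le a_{\lambda_1+\lambda_2}$, the same point has at least this level under budget $\lambda_1+\lambda_2$. Now apply the induction hypothesis to each ticket.
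\end{proof}

\subsubsection*{Samples win dense subarenas}

The next lemma is the core of the argument. Its bound does not depend on the height of the forest, which is what allows long paths and unbalanced branching.

\begin{lemma}\label{lem:dense}
Let $\omega/2<w(F)\le\omega$, let $s$ and $\rho$ be positive integers, and let $B$ be a nonempty subarena with $|B|\le s$ and $\theta(B,F)\ge\theta$. Then $H=\Sample(F,\omega,s\rho)$ satisfies
\[
\Pr[W(B,H)\ne B]\ \le\ f:=\exp\Bigl(-\frac1{50\omega}\Bigl(\frac{\rho\theta}{s^{100}}-w(F)\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
We use induction on the height of $F$ and then on $s$. We may assume $\rho\theta/s^{100}>w(F)$, since otherwise $f\ge1$.

Let $t_1,\dots,t_r$ be the roots with $\beta(B,T_{t_i})>0$. For each of them take a $t_i$-region $Y_i$ as in Lemma~\ref{lem:region}, with value $\sigma_i>0$ and size $p_i$. Number the roots so that $p_1\le\dots\le p_r$. Lemma~\ref{lem:structure}(a) gives
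\begin{equation}\label{eq:sum}
\textstyle\sum_i\sigma_i\ge\beta(B,F)/|B|\ge\theta.
\end{equation}
Writing $x_+=\max\{x,0\}$, put
\[
u_i=\frac{p_i}s,\qquad
h_i=\frac1{50\omega}\Bigl(\frac{\rho\sigma_i}{p_i^{100}}-w(t_i)\Bigr)_+,\qquad
b_i=\frac1{50\omega}\Bigl(\frac{\rho\sigma_i}{s^{100}}-w(t_i)\Bigr)_+.
\]
Since $u_i\le1$, we have $b_i\le u_ih_i$. By \eqref{eq:sum}, $f\exp(\sum_ib_i)\ge1$.

By Lemma~\ref{lem:split}, we may assume that the part of $H$ in $T_{t_i}$ contains independent sets $H_i'=\Root(t_i,\omega,p_i\rho)$ and $H_i''=\Root(t_i,\omega,(s-p_i)\rho)$. The couplings for different roots are independent. Say that \emph{trial $i$ succeeds} if $t_i\in H_i'$ and $W(Y_i^\circ,F_{t_i}\cap H_i')=Y_i^\circ$. Let $q_i$ be the probability of this event.

\medskip\noindent\emph{Step 1: $1-q_i\le e^{-h_i}$.}
Drop the index $i$. If the core is empty, the trial succeeds as soon as $t$ is drawn. If it is nonempty, then $\sigma>0$ implies that $t$ is not a leaf. So $w(F_t)=w(t)$, and the induction hypothesis applies to $(Y^\circ,F_t)$ with size bound $p$. For a heavy root, this is the claim.

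Let $t$ be light, and put $y(\rho')=\rho'\sigma/(w(t)p^{100})$ and $y=y(\rho)$. We may assume $y>1$, so that $h=w(t)(y-1)/(50\omega)$. Let $\rho'\le\rho$ be the largest integer with $y':=y(\rho')\le11$. Since $y(1)\le1$, either $y'=y$ or $y'>10$. In both cases
\[
\frac{\rho}{\rho'}(y'-1)=\frac y{y'}(y'-1)\ge\frac9{10}(y-1).
\]
The number of tickets of level at least $p\rho'$ is Poisson with mean $\pi_t\rho/\rho'$. By the induction hypothesis at scale $w(t)$ and Lemma~\ref{lem:split}, each of them independently makes the trial succeed with probability at least
\[
1-e^{-(y'-1)/50}\ge\frac9{10}\cdot\frac{y'-1}{50}.
\]
Here we used $1-e^{-x}\ge\frac9{10}x$ for $0\le x\le\frac15$. Hence $1-q\le\exp(-\frac54\cdot\frac{81}{100}h)\le e^{-h}$.

\medskip\noindent\emph{Step 2: given that $i$ is the first successful trial, $W(B,H)\ne B$ has probability at most $(1-u_i)f$.}
By Lemma~\ref{lem:structure}(c) and (F4), it suffices that player $1$ wins everywhere in $B'=B\setminus\attr_1^B(Y_i)$. We may assume $B'\ne\emptyset$. Then $|B'|\le s-p_i$ and $\theta(B',F)\ge\theta$.

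The conditioning event depends only on $H_1',\dots,H_i'$. Consider the union of $H_1'',\dots,H_i''$ with the complete samples of all other roots. It is independent of that event. Since $p_j\le p_i$ for $j\le i$, it dominates $\Sample(F,\omega,(s-p_i)\rho)$. By induction, the probability in question is at most
\[
f\cdot\exp\Bigl(-\frac{\rho\theta}{50\omega s^{100}}\bigl((1-u_i)^{-100}-1\bigr)\Bigr).
\]
We have $\rho\theta/s^{100}>\omega/2$ and $(1-u_i)^{-100}-1\ge-100\ln(1-u_i)$. So this expression is at most $(1-u_i)f$.

\medskip\noindent\emph{Step 3: combining the trials.}
The trials are independent. By Step 2, $\Pr[W(B,H)\ne B]\le\Phi_1$, where
\[
\Phi_{r+1}=1,\qquad\Phi_i=q_i(1-u_i)f+(1-q_i)\Phi_{i+1}.
\]
We show $\Phi_i\le\phi_i:=f\exp(\sum_{j<i}b_j)$ by downward induction. The case $i=r+1$ was noted above. As $f\le\phi_i$,
\[
\Phi_i\le\phi_i\bigl(q_i(1-u_i)+(1-q_i)e^{b_i}\bigr).
\]
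If $q_i=1$, the bracket is at most $1$. Otherwise, $b_i\le u_ih_i$, Step 1 and Bernoulli's inequality give
\[
(1-q_i)e^{b_i}\le(1-q_i)^{1-u_i}\le1-(1-u_i)q_i,
\]
so the bracket is again at most $1$. Thus $\Phi_1\le\phi_1=f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Use the weights $\bar w(\ell)=w(\ell)/w(F)+1/|F|$, which have total $2$, and let $H=\Sample(F,2,\Lambda)$. Lemma~\ref{lem:size} gives the first claim and the running time.

Fix a subarena $B$ with $\beta(B,F)>\delta w(F)$. Every blocker for it has $\bar w$-weight more than $\delta$. Put a new root $t$ above $F$, with $V_t=V$ and $R_t=\emptyset$. Announcing $t$ has the same effect as announcing $\bot$, so the blockers do not change. Lemma~\ref{lem:region} now gives a nonempty set $Y=Y^\circ$, $1$-closed in $B$, whose density for $F$ and $\bar w$ is at least $\delta/n$.

Apply Lemma~\ref{lem:dense} to $Y$, with $s=n$ and $\rho=\Lambda/n$. Except with probability at most $e^{-(n+g)}$ we have $W(Y,H)=Y$, and then $B$ is not safe for $H$ by (F2). A union bound over the at most $2^n$ subarenas proves the second claim.
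\end{proof}

\section{Solving Forest Games by Reweighting}\label{sec:solve}

\begin{theorem}\label{thm:forest}
For a Rabin forest $F$ with $N\ge1$ leaves and height $d$, over an arena with $n$ vertices, $W(B,F)$ can be computed with zero error in expected time $N\cdot(nd\log(2N))^{O(1)}$.
\end{theorem}

We describe the algorithm, and then prove its correctness and its time bound in two lemmas. It needs light blockers in small forests, which the hitting set algorithm of Bar-Yehuda and Even~\cite{BE} provides.

\begin{lemma}\label{lem:blocker}
For a weighted Rabin forest $G$, a blocker for $(B,G)$ of weight at most $n\beta(B,G)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Keep residual weights, initially $w$, and let $S^+$ be the set of leaves of positive residual weight. While $B$ is not safe for $G[S^+]$, use Lemma~\ref{lem:parity} to find an inclusion-minimal $S\subseteq S^+$ such that $B$ is not safe for $G[S]$. Lemma~\ref{lem:witness} gives $|S|\le n$. Subtract the least residual weight in $S$ from all leaves of $S$.

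After at most $|G|$ steps, the leaves outside $S^+$ form a blocker. Its weight is at most $n$ times the sum of the amounts chosen in the steps. Every blocker meets each of the sets $S$, so this sum is at most $\beta(B,G)$.
\end{proof}

\subsubsection*{Trunk, groups and blocks}

The following parameters are fixed by the original input and are kept in all recursive calls. Put
\[
g=\lceil\log_2N\rceil+2,\qquad\delta=\frac1{4n^3},\qquad K=2ng,\qquad P=4K(n+1)(nd+1).
\]
Let $\Lambda$ be as in Lemma~\ref{lem:sampling}, and put $L=(40(d+2)\Lambda^9P)^2$. All of $K$, $P$, $\Lambda$ and $L$ are polynomial in $n$, $d$ and $g$.

Let $|F|>L$. The \emph{trunk} of $F$ consists of the nodes $t$ with $|T_t|>L$. It is a subforest with at most $d|F|/L$ nodes. We treat the roots of $F$ as children of an extra node $\bot$, with $F_\bot=F$. For each trunk node, and for $\bot$, pack the subtrees of its children outside the trunk into \emph{groups}. Each group has at most $2L$ leaves, and all but one of the groups with a given parent have more than $L$. There are at most $(d+2)|F|/L$ groups, and every leaf lies in exactly one.

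Let $F'$ be a subforest that contains the trunk, and let $B$ be safe for $F'$. We assign \emph{blocks} to $\bot$ and the trunk nodes, from the top down. The only block of $\bot$ is $B$. The blocks of a trunk node $t$ are those of the greedy $t$-decompositions, with respect to $F'$, of the blocks of its parent.

Inductively, the blocks of $t$ are pairwise disjoint and safe for $F'_t$. By Lemma~\ref{lem:structure}(a), the greedy constructions at the children of $t$ then succeed. Finding the blocks of $t$ takes at most $n$ computations of winning regions for $F'_t$, one for each block. The blocks of a group $G$ are the blocks of its parent. They are safe for $G\cap F'$.

\begin{algorithm}[t]
\caption{$\Solve(B,F)$}\label{alg:solve}
\DontPrintSemicolon
\lIf{$B=\emptyset$ \textup{or} $F=\emptyset$}{\Return{$\emptyset$}}
\lIf{$|F|\le L$}{\Return{$W(B,F)$\textup{, computed by Lemma~\ref{lem:parity}}}}
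form the trunk and the groups, and give every leaf weight $1$\;
\While{\textup{fewer than $K$ rounds have been completed}}{
  draw a sample of each group by Lemma~\ref{lem:sampling}\;
  $F'\gets$ the union of the trunk and the samples\;
  \lIf{$|F'|>|F|/P$}{abandon this round}
  $D\gets\Solve(B,F')$\;
  \lIf{$D\ne\emptyset$}{\Return{$\attr_1^B(D)\cup\Solve(B\setminus\attr_1^B(D),F)$}}
  compute the blocks for $F'$, calling $\Solve$ on the forests $F'_t$\;
  for each group $G$ and each block $X$ of $G$, compute a blocker for $(X,G)$ by Lemma~\ref{lem:blocker}\;
  \lIf{\textup{a blocker in some group $G$ weighs more than} $n\delta\,w(G)$}{abandon this round}
  complete the round by doubling the weight of each leaf that lies in some blocker\;
}
\Return{$\emptyset$}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Whenever Algorithm~\ref{alg:solve} terminates, it returns $W(B,F)$.
\end{lemma}

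\begin{proof}
By induction, the recursive calls are correct. The case $D\ne\emptyset$ is then covered by (F1) and (F4). Suppose that $K$ rounds are completed although $B$ is not safe for $F$. By Lemma~\ref{lem:witness}, there is a set $S$ of at most $n$ leaves such that $B$ is not safe for the union $F^*$ of the trunk and $F[S]$.

We claim that every completed round doubles a leaf of $S$. Otherwise $S$ avoids all blockers of that round, so each block of each group $G$ is safe for $G\cap F^*$. Going up the trunk with Lemma~\ref{lem:structure}(a) and (b), each block of each node $t$ is safe for $F^*_t$. For $t=\bot$ this says that $B$ is safe for $F^*$, a contradiction.

Hence some leaf ends with weight at least $2^{K/n}=2^{2g}$. On the other hand, a group has at most $n$ blocks. So a completed round multiplies its weight by at most $1+n^2\delta=1+\frac1{4n}$. Its final weight is at most $Ne^{g/2}<2^{2g}$, which is a contradiction.
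\end{proof}

\begin{lemma}\label{lem:time}
There is a polynomial $Q$ in $n$, $d$ and $g$ such that Algorithm~\ref{alg:solve} takes expected time at most $Q|F|$ on every nonempty forest $F$.
\end{lemma}

\begin{proof}
Whatever the current weights are, Lemma~\ref{lem:sampling} gives
\[
\mathbb E|F'|\le\frac{d|F|}L+\frac{(d+2)|F|}L\cdot6\Lambda^9\sqrt{2L}
\le\frac{10(d+2)\Lambda^9|F|}{\sqrt L}=\frac{|F|}{4P}.
\]
So the sample is too large with probability at most $1/4$. There are at most $N$ groups. Thus, except with probability at most $N2^{-g}\le1/4$, the second claim of Lemma~\ref{lem:sampling} holds for all of them. In that case no computed blocker is too heavy. A round is therefore abandoned with probability at most $1/2$, conditional on the past.

Regard the call on $B\setminus\attr_1^B(D)$ as a restart. There are at most $n$ restarts, so the expected total number of rounds is at most $2K(n+1)$.

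Groups have at most $2L$ leaves, and weights have $O(K)$ bits. So for a polynomial $Q_0$, the base case takes time at most $Q_0$, and a round takes expected time at most $Q_0|F|$ apart from its calls on nonempty forests. Each leaf of $F'$ has at most $d$ ancestors. The forests passed to these calls therefore have at most $(nd+1)|F|/P$ leaves in total. Put $Q=4K(n+1)Q_0$. By induction on $|F|$, the expected time is at most
\[
2K(n+1)\Bigl(Q_0|F|+Q\,\frac{(nd+1)|F|}P\Bigr)=Q|F|.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:time} prove Theorem~\ref{thm:forest}.

\section{Solving Emerson-Lei and Streett Games}\label{sec:el}

\subsubsection*{Winning regions}

The following reduction recasts two automaton constructions of~\cite{CCFL}. It moves the memory of player $1$ into the arena and keeps the shape of the tree.

\begin{lemma}\label{lem:reduction}
Let $M=m^-_\alpha$. The winning regions of an EL game can be read off from those of a forest game with $n(M+M^2)$ vertices, at most $z_\alpha$ leaves, and height at most $c+1$. This game can be built from $Z(\alpha)$ in time $z_\alpha(ncM)^{O(1)}$.
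\end{lemma}

\begin{proof}
From the top down, give each node $t$ of $Z(\alpha)$ a set $I_t\subseteq\{1,\dots,M\}$ of size $m^-(t)$. The set of a child is contained in that of its parent, and the sets of the children of a $1$-node $t$ partition $I_t$. A leaf $\ell$ gets a singleton $\{\eta(\ell)\}$.

The new arena has vertices $(v,j)$ and $(v,j,j')$ with $1\le j,j'\le M$. Player $1$ moves from $(v,j)$ to any $(v,j,j')$. From there, the owner of $v$ moves to any $(v',j')$ with $(v,v')\in E$.

The forest consists of the $1$-nodes of $Z(\alpha)$, with grandchildren becoming children. Let $t$ be a $1$-node, with children $s_0,\dots,s_{q-1}$ in $Z(\alpha)$. The set $V_t$ contains $(v,j)$ if $\gamma(v)\subseteq\tau(t)$ and $j\in I_t$. It contains $(v,j,j')$ if in addition $j'\in I_t$ and one of the following holds:
\begin{enumerate}
\item[(i)] $q=0$;
\item[(ii)] for some $e$, we have $j\in I_{s_e}$, $\gamma(v)\not\subseteq\tau(s_e)$, and $j'\in I_{s_{(e+1)\bmod q}}$;
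\item[(iii)] for some $e$, we have $j,j'\in I_{s_e}$ and $\gamma(v)\subseteq\tau(s_e)$.
\end{enumerate}
The triples of types (i) and (ii) form $R_t$. By (iii), the sets $V_t$ decrease along branches.

Suppose that player $1$ wins a play of the forest game through the node $t$. The play eventually stays in $V_t$, so the colors it sees infinitely often lie in $\tau(t)$. If $q>0$, the index $e$ then advances cyclically, exactly at the visits to $R_t$. So the label of each child is left infinitely often. By (Z), player $1$ wins the underlying play of the EL game.

Conversely, let player $1$ follow a winning strategy of the EL game. She maintains a leaf $\ell$ of $Z(\alpha)$, initially a fixed leaf $\ell_0$. At $(v,\eta(\ell))$, let $r$ be the lowest ancestor of $\ell$ with $\gamma(v)\subseteq\tau(r)$. If $r=\ell$, she puts $\ell'=\ell$. Otherwise $\ell'$ is the first leaf in the subtree of the child of $r$ that cyclically follows the child containing $\ell$. She moves to $(v,\eta(\ell),\eta(\ell'))$ and continues with $\ell'$. At both vertices she announces the lowest $1$-node among the ancestors of $r$, or $\bot$ if there is none. These announcements are legal, and the triple lies in $R_r$ if $r$ is a $1$-node.

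Let $r^*$ be a highest node that occurs as $r$ infinitely often. Eventually $\ell$ and $r$ stay in its subtree, and its children, if any, are cycled through forever. By (Z), the play has the same winner as $\tau(r^*)$. So $r^*$ is a $1$-node, and player $1$ wins the forest play through $r^*$. Hence she wins from $v$ if and only if she wins from $(v,\eta(\ell_0))$.
\end{proof}

\subsubsection*{Winning strategies}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To compute winning regions, exchange the players if necessary so that $m^-_\alpha=\mu_\alpha$. Then apply Lemma~\ref{lem:reduction} and Theorem~\ref{thm:forest}, noting that $\log z_\alpha\le c\log c$. The same procedure handles a subarena whose colors lie in $\tau(t)$, in expected time $z_t(nc\mu_\alpha)^{O(1)}$. Here $z_t$ is the number of leaves of the subtree at $t$, which is the Zielonka tree of the restricted condition.

For the strategy of player $0$, we compute the decomposition used in~\cite{Zie,DJW}; player $1$ is symmetric. Let $O_s$ be the set of vertices with a color outside $\tau(s)$. A \emph{task} $(B,t)$ is a nonempty subarena, with colors in $\tau(t)$, in which player $0$ wins everywhere. We start with his winning region and the root.
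\begin{itemize}
\item[--] If $t$ is a $0$-node, each child $s$ gets the task $(B\setminus\attr_0^B(O_s),s)$, unless this set is empty.
\item[--] If $t$ is a $1$-node, then for some child $s$, player $0$ has a nonempty winning region $X$ in $B\setminus\attr_1^B(O_s)$. Otherwise player $1$ would win by cycling through the children. Find $s$ by trying all children, create the task $(X,s)$, remove $\attr_0^B(X)$ from $B$, and repeat until nothing is left.
\end{itemize}
The tasks at a node are pairwise disjoint, so each node causes at most $n$ computations of winning regions for each of its children. Since $\sum_tz_t\le(c+1)z_\alpha$, the total expected time is as claimed.

The strategy is assembled from the tasks as in~\cite{DJW}. At a $0$-node, the children get disjoint sets of memory states and are served in cyclic order. While serving $s$, player $0$ follows the strategy of its task, or attracts to $O_s$ when he is outside that task. On reaching $O_s$ he passes to the next child. At a leaf he just stays in the subarena. At a $1$-node, he attracts to the set $X$ whose attractor contains the current vertex and follows its strategy there. These strategies share their memory states, because each wins from any initial state and a play that stays in $B$ switches between them only finitely often. The result has $m^+_\alpha\le z_\alpha$ states and can be tabulated within the time bound.
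\end{proof}

\subsubsection*{Streett conditions}

\begin{corollary}\label{cor:streett}
A Streett game with $n$ vertices, $c$ colors and $k$ pairs can be solved with zero error in expected time $m^+_\alpha\cdot(nck)^{O(1)}$. If $\alpha$ is a conjunction of parity conditions with $k_1,\dots,k_q$ odd priorities, then $m^+_\alpha\le(k_1+\dots+k_q)!/(k_1!\cdots k_q!)$.
\end{corollary}

\begin{proof}
A $1$-node has exactly one child, obtained by deleting $R_j$ from its label as long as some pair $j$ is violated. Hence $m^-_\alpha=1$ and $m^+_\alpha=z_\alpha$. The children of a $0$-node with label $D$ are the maximal sets among the sets $D\setminus G_j$ that meet $R_j$. So $Z(\alpha)$ can be built in time $z_\alpha(ck)^{O(1)}$, and Theorem~\ref{thm:main} applies.

A parity condition has one pair for each odd priority: $R_j$ is that priority, and $G_j$ is the set of all smaller ones. These sets $G_j$ form a chain, so each parity condition contributes at most one child to a $0$-node. If that child comes from the pair $j$, then $R_j$ is present in the label of the $0$-node and absent two levels below. The recurrence for multinomial coefficients now gives the bound.
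\end{proof}

Finally, we give evidence that the exponent of $z_\alpha$ cannot be lowered. The game below is that of~\cite{CPPST}, with a circuit in place of a formula.

\begin{proposition}
From a Boolean circuit with $N\ge1$ inputs one can build, in polynomial time, a game for a conjunction $\alpha$ of two parity conditions with $z_\alpha\le2^{N+2}$, such that player $1$ wins from a given vertex if and only if the circuit is satisfiable.
\end{proposition}

\begin{proof}
Let $k$ be least with $\binom{2k}k\ge2^N$, so that $\binom{2k}k\le2^{N+2}$. Consider the interleavings of two chains $x_1<\dots<x_k$ and $y_1<\dots<y_k$. A circuit of polynomial size computes the lexicographic rank of an interleaving from the literals $[x_i<y_j]$ and $[y_j<x_i]$. Feed the last $N$ bits of the rank to the given circuit, and push all negations to the literals.

The vertices are the gates and literals of the resulting monotone circuit. Player $1$ owns the OR gates and player $0$ the AND gates. A gate leads to its inputs, and a literal leads back to the output gate, where the play starts. The literal $[x_i<y_j]$ has priorities $(2i-1,2j-2)$, the literal $[y_j<x_i]$ has $(2i-2,2j-1)$, and gates have $(2k,2k)$. The proof of Corollary~\ref{cor:streett} gives $z_\alpha\le\binom{2k}k$.

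Given a satisfying interleaving, player $1$ stays on true gates and literals. Take the earliest symbol that is the left side of a literal visited infinitely often, say $x_i$. The least recurring priority in the first coordinate is then $2i-1$, so she wins.

Conversely, suppose she wins. As $m^-_\alpha=1$, she has a memoryless winning strategy. The literals reachable under it cannot include both $[x_i<y_j]$ and $[y_{j'}<x_{i'}]$ with $i'\le i$ and $j\le j'$, since player $0$ would win by alternating between them. Place each $y_{j'}$ after exactly $x_1,\dots,x_i$, where $i$ is largest such that $[x_i<y_j]$ is reachable for some $j\le j'$, and $i=0$ if there is no such literal. This interleaving makes all reachable literals true, and hence satisfies the circuit.
\end{proof}

\section{Conclusion}

For every Streett or Rabin condition, and more generally whenever one player needs only polynomial memory, games can be solved in expected time linear in the size of the Zielonka tree and polynomial in the arena and the number of colors. This combines the linear dependence on the tree from~\cite{HJP} with the polynomial dependence on the arena that is now known for parity games.

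The main open question is whether $\mu_\alpha$ can be removed from Theorem~\ref{thm:main}. It enters because a winning player may need up to $n\mu_\alpha$ leaves, and this number controls both the size of the samples and the number of rounds. We also do not know whether Theorem~\ref{thm:main} holds for a deterministic algorithm.

\begin{thebibliography}{99}
\bibitem{BE} R.~Bar-Yehuda and S.~Even. A linear-time approximation algorithm for the weighted vertex cover problem. \emph{J. Algorithms} 2(2), 1981.
\bibitem{CJKLS} C.~S. Calude, S.~Jain, B.~Khoussainov, W.~Li, and F.~Stephan. Deciding parity games in quasi-polynomial time. \emph{SIAM J. Comput.} 51(2), 2022.
\bibitem{CCFL} A.~Casares, T.~Colcombet, N.~Fijalkow, and K.~Lehtinen. From Muller to parity and Rabin automata: optimal transformations preserving (history) determinism. \emph{TheoretiCS} 3, 2024.
\bibitem{CPPST} A.~Casares, M.~Pilipczuk, M.~Pilipczuk, U.~S. Souza, and K.~S. Thejaswini. Simple and tight complexity lower bounds for solving Rabin games. In \emph{SOSA}, 2024. arXiv:2310.20433.
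\bibitem{CHP} K.~Chatterjee, T.~A. Henzinger, and N.~Piterman. Generalized parity games. In \emph{FoSSaCS}, 2007.
\bibitem{Cla} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM} 42(2), 1995.
\bibitem{Com} C.~Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.
\bibitem{CDFJLP} W.~Czerwi\'nski, L.~Daviaud, N.~Fijalkow, M.~Jurdzi\'nski, R.~Lazi\'c, and P.~Parys. Universal trees grow inside separating automata: quasi-polynomial lower bounds for parity games. In \emph{SODA}, 2019.
\bibitem{DLT} N.~Duffield, C.~Lund, and M.~Thorup. Priority sampling for estimation of arbitrary subset sums. \emph{J. ACM} 54(6), 2007.
\bibitem{DJW} S.~Dziembowski, M.~Jurdzi\'nski, and I.~Walukiewicz. How much memory is needed to win infinite games? In \emph{LICS}, 1997.
\bibitem{Fea} J.~Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217, 2026.
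\bibitem{HJP} D.~Hausmann, M.~Jurdzi\'nski, and N.~Piterman. Solving Streett and Emerson-Lei games with universal trees. arXiv:2608.16500, 2026.
\bibitem{JL} M.~Jurdzi\'nski and R.~Lazi\'c. Succinct progress measures for solving parity games. In \emph{LICS}, 2017.
\bibitem{KK} N.~Klarlund and D.~Kozen. Rabin measures and their applications to fairness and automata theory. In \emph{LICS}, 1991.
\bibitem{LKX} Z.~Liang, B.~Khoussainov, and M.~Xiao. Deciding regular games: a playground for exponential time algorithms. In \emph{MFCS}, 2025.
\bibitem{MST} R.~Majumdar, I.~Sa\u{g}lam, and K.~S. Thejaswini. Rabin games and colourful universal trees. In \emph{TACAS}, 2024. arXiv:2401.07548.
\bibitem{OAI} OpenAI. Preprint on strongly polynomial linear programming, 2026. Cited here through \cite{Com,Fea}.
\bibitem{PP} N.~Piterman and A.~Pnueli. Faster solutions of Rabin and Streett games. In \emph{LICS}, 2006.
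\bibitem{Zie} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoret. Comput. Sci.} 200, 1998.
\end{thebibliography}

\end{document}
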